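\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Scaling of information flow at the onset of chaos synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the information exchanged between a global field and a chaotic element depends on coupling and resolution near the onset of complete synchronization. We consider logistic maps that are driven with probability $p$ by an external logistic field, homogeneous or heterogeneous, and are observed with $K$ bins. We prove that, for large $K$, the normalized mutual information and the information transfer obey $M\simeq(1-e^{-z})/z$ and $T\simeq p(1-M)\ln K$. Here $z=\kappa\ln K$, and $\kappa$ is an explicit exponent that vanishes linearly at the threshold. The result holds for the full nonlinear dynamics and every initial state of the maps, with a quantitative error bound. It implies that the maximum of $T$, which has been proposed as a predictor of synchronization, lies outside the critical region, at a distance of at least $(\ln K)^{-3/4-o(1)}$ from the threshold. In contrast, two values of $M$ measured in that region locate the threshold within $(\ln K)^{-3/2+o(1)}$.
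\end{abstract}
\maketitle

\section{Introduction}

Chaotic elements exposed to a common field can converge to a single orbit \cite{Pecora,Pikovsky}, even if the field reaches them only at random times \cite{We,Golovneva}. Since the equations of motion are often unknown, this transition is frequently studied through quantities obtained from time series, such as the mutual information and the information transfer \cite{Schreiber,Palus,Sun}.

Paredes, Alvarez-Llamoza, and Cosenza \cite{Paredes} computed both quantities numerically for logistic maps subject to intermittent global fields. They found that the transfer from the field to a map passes through a maximum before it vanishes at complete synchronization. They proposed this maximum as a predictor of the transition, and its height as a measure of the information that synchronization requires. A similar observation appears in Ref.~\cite{Escalona}.

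These studies use a fixed number of bins. They give neither the form of the curves nor the distance between the maximum and the threshold. Resolution matters here, because the information transfer diverges under refinement when the coupling is deterministic \cite{Schreiber,Bian}. In other settings, the mutual information divided by the logarithm of the number of states has served as an order parameter for stochastic oscillators \cite{Oscillators}, and a transfer entropy has been found to peak away from the critical point of an Ising model \cite{Barnett}.

The distance between two nearly synchronized orbits is better understood. It exhibits on-off intermittency, and a random walk approximation gives an exponential distribution for its logarithm \cite{Fujisaka,PG,Heagy,Pikovsky}. Rigorous results on such intermittency exist for skew products and for random interval and circle maps \cite{HR,HK,GHL}. However, a distance bounds an entropy only from above. To find the information measures one must also know whether the response fills the available range or concentrates on a thin subset of it. This is a real issue for driven logistic maps, which have a critical point and contract during the coupled steps.

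In this article we prove a scaling law for both information measures in the driven systems used to study complete synchronization in Ref.~\cite{Paredes}. To our knowledge, no such law has been obtained before. We first justify the random walk description for the nonlinear system. We then show that the order of the coupled and uncoupled steps spreads the response over essentially all the bins within its reach. The law shows that the maximum of the information transfer lies outside the critical region, and it supplies a more accurate predictor.

Section~II introduces the models and the information measures. Section~III contains the scaling law for a homogeneous field, its consequences, and its proof. Heterogeneous and autonomous fields are discussed in Sec.~IV, and conclusions are given in Sec.~V.

\section{Global fields and information measures}

The change of variable $x\mapsto1-2x$ turns the logistic map $4x(1-x)$ into $f(x)=2x^2-1$ on $[-1,1]$. It preserves diffusive coupling and uniform bins. We consider $N$ maps
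\begin{equation}
\label{sys}
x^i_{t+1}=a^i_tf(x^i_t)+(1-a^i_t)\phi_t,\qquad a^i_t=1-\epsilon\,\xi^i_t ,
\end{equation}
where $\epsilon\in[0,1]$ is the coupling strength. The switch $\xi_t^i$ equals $1$ with probability $p\in(0,1)$ and $0$ otherwise, independently of the past and of the current field. The interaction is homogeneous if all the maps share the same switch. It is heterogeneous if a random set of $pN$ maps is coupled at each time.

In a driven system the field variable obeys $y_{t+1}=f(y_t)$, and $\phi_t=f(y_t)$. We draw $y_0$ from the natural measure of $f$, so that
\begin{equation}
y_t=\cos\theta_t,\qquad \theta_t=2^t\theta,\qquad \theta\ \text{uniform on }[0,\pi].
\end{equation}
The initial states of the maps are arbitrary fixed numbers. In an autonomous system, $\phi_t=y_t\in[-1,1]$ is a function of the current states of some of the maps. We follow one map and drop the index $i$.

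\subsection{Synchronization threshold}

The transverse Lyapunov exponent of the state $x_t=y_t$ in a driven system is \cite{We}
\begin{equation}
\lambda=\ln2+p\ln(1-\epsilon),
\end{equation}
which vanishes at $\epsilon_c=1-2^{-1/p}>1/2$. For $1/2<\epsilon<\epsilon_c$, let $\kappa$ be the positive root of
\begin{equation}
\label{kappa}
\E(2a_t)^{-\kappa}=2^{-\kappa}\left[1-p+p(1-\epsilon)^{-\kappa}\right]=1 .
\end{equation}
The root is unique by convexity, and it decreases with $\epsilon$. This is the usual exponent of on-off intermittency \cite{Pikovsky}. Expansion of Eq.~(\ref{kappa}) near $\epsilon_c$ shows that $\lambda/\kappa$ tends to a positive constant and that
\begin{equation}
\label{linear}
\kappa=A_p(\epsilon_c-\epsilon)+O\big((\epsilon_c-\epsilon)^2\big),\qquad
A_p=\frac{2^{1+1/p}p^2}{(1-p)\ln^22}.
\end{equation}

\subsection{Information measures}

We divide $[-1,1]$ into $K$ equal bins and set $L=\ln K$. Let $X_t$ and $Y_t$ be the indices of the bins containing $x_t$ and $y_t$. A record of length $n$ gives a histogram of $(X_t,X_{t+1},Y_t)$, whose variables we call $(X,X',Y)$. In terms of its Shannon entropies, the normalized mutual information and the information transfer of Ref.~\cite{Paredes} are
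\begin{equation}
M=1-\frac{H(X|Y)}{H(X)},\qquad T=H(X'|X)-H(X'|X,Y).
\end{equation}
We put $M=0$ if $H(X)=0$. Both quantities depend on the realization. For any function $F$ of the record we write $\langle F\rangle=\limsup_{n\to\infty}\E F$.

The letters $c$ and $C$ denote positive constants. They may depend on $p$ and on an exponent $\eta$ introduced below, but on nothing else.

\begin{lemma}
\label{transfer}
Almost surely, for large $n$, every system above satisfies $T\le pL+C$. A driven system with $\epsilon\ge1/2$ satisfies
\begin{equation}
\label{TH}
|T-pH(Y|X)|\le C,\qquad H(Y)\ge L-C .
\end{equation}
\end{lemma}

\begin{proof}
Include in the histogram the switch $\xi$ and the bin $\Phi$ of $\phi_t$. We say that some variables fix another one if they leave it a bounded number of possible values. Since $f$ is Lipschitz, $(X,Y,\xi)$ fix $X'$. Hence $T=H(X'|X,\xi)+O(1)$.

If $\xi=0$, then $X$ fixes $X'$. If $\xi=1$, then $(X,\Phi)$ fix $X'$, and for $\epsilon\ge1/2$ the pair $(X,X')$ fixes $\Phi$. By the law of large numbers for bounded martingale differences, $\xi$ becomes independent of $(X,\Phi)$ in the histogram as $n\to\infty$, with mean $p$. Thus $T\le pH(\Phi|X)+C$, and $T\ge pH(\Phi|X)-C$ when $\epsilon\ge1/2$.

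In a driven system $Y$ fixes $\Phi$, and $H(\Phi)-H(Y)\to0$ because $\phi_t=y_{t+1}$. Therefore $H(\Phi|Y)$ and $H(Y|\Phi)$ are both bounded, and $\Phi$ can be replaced by $Y$. Finally, by ergodicity, $H(Y)$ tends to the entropy of the binned arcsine distribution. This is at least its differential entropy $\ln(\pi/2)$ plus $\ln(K/2)$.
\end{proof}

\section{Homogeneous global driving}

\subsection{Scaling law}

We define the scaling variable and the scaling function
\begin{equation}
z=\kappa L,\qquad \Psi(z)=\frac{1-e^{-z}}{z}.
\end{equation}

\begin{theorem}
Let $0<p<1$ and $\eta>0$. For every $K\ge2$, every $\epsilon\in(1/2,\epsilon_c)$, and every $x_0$, the driven system satisfies
\begin{equation}
\label{main}
\big\langle|M-\Psi(z)|\big\rangle+
\left\langle\left|\frac{T}{pL}-\big[1-\Psi(z)\big]\right|\right\rangle
\le C(1+z)L^{-1/2+\eta}.
\end{equation}
\end{theorem}

Thus the curves for different $p$ and $K$ collapse onto one function, with no adjustable parameter. The transition takes place in the critical region $\epsilon_c-\epsilon\sim1/L$, and the error tends to zero on the wider range $\epsilon_c-\epsilon\le L^{-1/2-2\eta}$. The theorem also holds for uniformly distributed $y_0$, whose density relative to the natural measure is bounded.

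The origin of $\Psi$ is the following. The distance $|x_t-y_t|$ is roughly $e^{-W}$, where $W$ is nearly exponential with mean $1/\kappa$. About $e^{(L-W)_+}$ bins lie within that distance of the field, where $w_+=\max(w,0)$. If the map is spread over all of them, its conditional entropy is close to $\E(L-W)_+\simeq L[1-\Psi(z)]$. Sections~III\,C--F turn this picture into a proof.

\subsection{Prediction of the threshold}

The function $1-\Psi$ is monotonic, so the limiting curve for $T$ has no maximum. The error bound makes this quantitative. Let $T_*=\sup_{0\le\epsilon<\epsilon_c}\langle T\rangle$.

\begin{corollary}
\label{peak}
Let $0<\eta<1/4$. For large $K$,
\begin{equation}
pL-CL^{3/4+\eta/2}\le T_*\le pL+C,
\end{equation}
and $\langle T\rangle\le T_*-cL^{3/4+\eta}$ whenever $0<\epsilon_c-\epsilon\le L^{-3/4-\eta}$.
\end{corollary}

\begin{proof}
The upper bound on $T_*$ follows from Lemma~\ref{transfer}. We use the theorem with exponent $\eta/2$. The choice $z=L^{1/4}$ gives the lower bound on $T_*$. In the stated range of $\epsilon$ we have $z\le CL^{1/4-\eta}$. Hence $\Psi(z)\ge1/(1+z)\ge cL^{-1/4+\eta}$, while the error in Eq.~(\ref{main}) is $O(L^{-1/4-\eta/2})$. Comparison with the lower bound on $T_*$ completes the proof.
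\end{proof}

The maximum therefore precedes the threshold by a distance much larger than the width of the critical region. To leading order, its height $p\ln K$ reflects only the probability of coupling and the resolution of the observer.

The mutual information gives a sharper prediction. Suppose that $M_1$ and $M_2$ are measured at couplings $\epsilon_1<\epsilon_2<\epsilon_c$. Put $\hat z_j=\Psi^{-1}(M_j)$ and extrapolate linearly to $z=0$:
\begin{equation}
\label{est}
\hat\epsilon=\frac{\hat z_1\epsilon_2-\hat z_2\epsilon_1}{\hat z_1-\hat z_2}.
\end{equation}
This formula requires no knowledge of $p$ or of any Lyapunov exponent.

\begin{corollary}
\label{predict}
Let $\epsilon_j=\epsilon_c-\gamma_j/L$, with fixed $\gamma_1>\gamma_2>0$. For every $\eta>0$, we have $|\hat\epsilon-\epsilon_c|\le L^{-3/2+\eta}$ with probability tending to one as $n\to\infty$ and then $K\to\infty$.
\end{corollary}

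\begin{proof}
Apply Eq.~(\ref{linear}), the theorem with exponent $\eta/4$, and Markov's inequality. Since $\Psi'\neq0$, we obtain $\hat z_j=A_p\gamma_j+O(L^{-1/2+\eta/2})$ with probability tending to one, where we may assume $\eta<1$. It remains to insert this into
$\hat\epsilon-\epsilon_c=(\hat z_2\gamma_1-\hat z_1\gamma_2)/[L(\hat z_1-\hat z_2)]$.
\end{proof}

\subsection{Dynamics at the local level}

We now prove the theorem. The left side of Eq.~(\ref{main}) is bounded, so we may assume that $L$ is large and $\kappa\le L^{-1/2}$.

For fixed switches, $x_r$ is a cosine polynomial in $\theta$ of degree at most $2^r$, with values in $[-1,1]$. The Bernstein--Szeg\H{o} inequality \cite{BE} states that a real trigonometric polynomial $P$ of degree at most $j$, with $|P|\le1$, satisfies $P'^2\le j^2(1-P^2)$. Thus $x_r$ and $\arccos x_r$ are $2^r$-Lipschitz functions of $\theta$, and so are $y_r$ and $\arccos y_r$.

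Let $1-b_r$ be the coefficient of $\cos\theta_r$ in $x_r$. Equation~(\ref{sys}) gives
\begin{equation}
\label{lead}
b_0=1,\qquad b_{r+1}=a_rb_r(2-b_r),
\end{equation}
so that $0<b_r\le1$. In particular, $d_r=x_r-y_r$ is nonzero for almost every $\theta$. We define
\begin{equation}
u_r=\ln\frac{2}{|d_r|},\qquad v_r=\frac{2\sin\theta_r}{d_r},\qquad \tau_r=\tan\theta_r .
\end{equation}
We call $u_r$ the depth. Note that $u_r\ge\max(0,\ln|v_r|)$. From $d_{r+1}=2a_rd_r(2y_r+d_r)$ we obtain the exact recursion
\begin{equation}
\label{vrec}
v_{r+1}=\frac1{2a_r}\,\frac{v_r^2}{v_r+\tau_r}
=\frac1{2a_r}\left(v_r-\tau_r+\frac{\tau_r^2}{v_r+\tau_r}\right).
\end{equation}

Fix an observation time $t$, extend the switches independently to negative times, and set
\begin{equation}
S_r=-\sum_{j=r}^{t-1}\ln(2a_j),\qquad W=\sup_{r\le t}S_r,\qquad
s(\ell)=\max\{r\le t:S_r\ge\ell\}.
\end{equation}
Equation~(\ref{vrec}) implies $|v_{r+1}|\ge(|v_r|-|\tau_r|)/(2a_r)$. Therefore, for $0\le s\le r\le t$,
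\begin{equation}
\label{vlow}
e^{S_r}|v_r|\ge e^{S_s}|v_s|-\sum_{j=s}^{r-1}e^{S_j}|\tau_j| .
\end{equation}

Read backward from $S_t=0$, the sequence $S_r$ is a random walk with bounded steps of mean $-\lambda$, and $s(\ell)$ is its first passage through the level $\ell$. By Eq.~(\ref{kappa}), $e^{\kappa S_r}$ is a martingale in this direction. Optional stopping gives the classical ruin bounds $e^{-\kappa(\ell+C)}\le\Prob(W\ge\ell)\le e^{-\kappa\ell}$. Hence
\begin{equation}
\label{ruin}
\E\min(W,L)=L\Psi(z)+O(1),\qquad \Prob(W<\ell)\le\kappa(\ell+C).
\end{equation}

We shall use the scales
\begin{equation}
\begin{gathered}
\Lambda=\lceil\ln^2L\rceil,\qquad k=\lceil L^4\rceil,\qquad m=\Lambda^2\sqrt L,\qquad q=10\Lambda,\\
\nu=\lceil6\log_2\Lambda\rceil,\qquad B=\lceil\Lambda^2p^{-\nu}\rceil,\qquad J=2^{\nu+1}\Lambda,\qquad D=4JB .
\end{gathered}
\end{equation}
Note that $\Lambda^2\le D\le(\ln L)^C$. We take $t\ge k$ and put $U=\min(L,\max_{t-k\le r\le t}S_r)$. An event is \emph{negligible} if its probability decreases faster than every power of $L$, uniformly in $t$, $\epsilon$, and $x_0$.

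A level $\ell$ is \emph{favorable} if $\xi_r=1$ for $s(\ell)-\nu\le r<s(\ell)$. A pair of times $\{jq,jq+1\}$, with $j$ an integer, is \emph{mixed} if its two switches differ. We call the switching sequence \emph{regular} if it has the following properties.
\begin{enumerate}
\item[(a)] $S_j-S_r\le\sqrt{\Lambda(r-j)}$ for $t-k\le j\le r\le t$.
\item[(b)] $\sum_{r=s(\ell)}^{t}e^{(S_r-\ell)/2}\le\Lambda$ for every integer $\ell\in[1,U]$.
\item[(c)] Every interval $[\ell,\ell+B]\subset[1,U]$ with integer $\ell$ contains a favorable integer level.
\item[(d)] Every time interval of length $L(\Lambda^2-1)$ in $[t-k,t)$ contains at least $2L$ mixed pairs.
\item[(e)] If $z\ge L^{-1/2}$, then $\sum_{r<t-k}e^{S_r}\le1$, and consequently $U=\min(W,L)$.
\end{enumerate}

Each property fails with negligible probability. For (a) and (d) this follows from Hoeffding's inequality \cite{Hoeffding} and a union bound. For (e), we have $\lambda\ge cL^{-3/2}$. The same inequality then gives $S_{t-j}\le-\lambda j/2$ for all $j>k$, except with probability at most $\sum_{j>k}e^{-c\lambda^2j}\le CL^3e^{-cL}$.

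For (b), note that $\E(2a_r)^{-1/2}\ge1+c$ near $\epsilon_c$. Thus each backward step increases $e^{(S_r-\ell)/2}$, on average, by at least $c$ times its value. This quantity is bounded up to the first passage. Its sum up to the passage, or over all steps if there is none, therefore has mean at most $C$ from any starting point below $\ell$. Since the terms are bounded, Markov's inequality and the strong Markov property give the sum an exponential tail. So (b) fails with probability at most $CLe^{-c\Lambda}$.

For (c), examine the levels $\ell,\ell+\Lambda,\ell+2\Lambda,\ldots$ in turn. Each level that is reached is favorable with conditional probability $p^\nu$. This is decided before the next level is reached, because $\Lambda\gg\nu$. So (c) fails with probability at most $L(1-p^\nu)^{B/\Lambda}\le Le^{-\Lambda}$.

Since each $\theta_r$ is uniform modulo $\pi$, we also have
\begin{equation}
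\label{angles}
|\sin\theta_r|,\ |\cos\theta_r|\ge e^{-\Lambda}\qquad(t-k\le r\le t)
\end{equation}
outside a negligible event. Finally,
\begin{equation}
\label{EU}
\E U\ge L\Psi(z)-C\sqrt L .
\end{equation}
For $z\ge L^{-1/2}$ this follows from (e) and Eq.~(\ref{ruin}). For smaller $z$ it follows by comparison with $z=L^{-1/2}$, because $U$ increases with $\epsilon$ for fixed switches and $1-z/2\le\Psi(z)\le1$.

\subsection{Depth of the laminar phases}

The next two lemmas show that $u_t$ follows the maximum of the walk, whatever happens during the bursts.

\begin{lemma}
\label{capture}
Fix a regular switching sequence. Outside a negligible set of $\theta$ we have $u_t\ge U-D$ and, if $U>D$,
\begin{equation}
\label{cap}
e^{S_r}|v_r|\ge e^{U-D}\qquad\text{for }s(U-D)\le r\le t .
\end{equation}
\end{lemma}

\begin{proof}
Since $u_t\ge\max(0,\ln|v_t|)$, it suffices to prove Eq.~(\ref{cap}). An interval of generation $g$ will mean one of the intervals $[\pi j2^{-g},\pi(j+1)2^{-g}]$. We show that each favorable level gives the field an opportunity to capture the map, and that one of many opportunities succeeds.

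\emph{Approach to the field.} Let $\ell\in(4\Lambda,U]$ be a favorable integer level. Put $s=s(\ell)$, and suppose that $g=s-\nu\ge t-k$. On any interval $I$ of generation $g$, the variable $y_g$ sweeps all of $[-1,1]$. Hence $d_g$ has a zero in $I$. Let $I'\subset I$ be an interval of generation $s$ containing this zero. By the Lipschitz bounds, $|\arccos x_g-\arccos y_g|\le2\pi2^{-\nu}$ on $I'$.

In the coordinate $\arccos x$, the map $f$ is $2$-Lipschitz. The map $x\mapsto w=ax+(1-a)y$ fixes $y$ and is $\sqrt a$-Lipschitz in that coordinate, since concavity gives $1-w^2\ge a(1-x^2)$. Each of the $\nu$ coupled steps therefore multiplies the angular distance by at most $2\sqrt{1-\epsilon}\le\sqrt2$. It follows that $|d_s|\le2\pi2^{-\nu/2}\le2\pi\Lambda^{-3}$ on $I'$.

\emph{One attempt.} Conditionally on $I'$, every $\theta_j$ with $j\ge s$ is uniform modulo $\pi$, so $\Prob(|\tau_j|>w\,|\,I')\le1/w$. By (b) and a union bound, with conditional probability at least $1/2$,
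\[
|\sin\theta_s|\ge\tfrac14,\qquad |\tau_j|\le4\Lambda e^{(\ell-S_j)/2}\quad(s\le j<t).
\]
In that case Eq.~(\ref{vlow}) and (b) give $e^{S_r}|v_r|\ge e^\ell[\Lambda^3/(4\pi)-4\Lambda^2]\ge e^\ell$ for $s\le r\le t$. At the time $s'=s(\ell-4\Lambda)$ this yields $|d_{s'}|\le C_0e^{-4\Lambda}$, with a fixed constant $C_0$.

We declare the attempt successful if this last inequality holds somewhere in the interval of generation $s'+6\Lambda$ that contains $\theta$. Success depends only on that interval, and its probability given any $I$ is at least $2^{-\nu-1}$.

On success, the Lipschitz bounds and $2^6>e^4$ give $|d_{s'}|\le Ce^{-4\Lambda}$ at $\theta$ itself. If Eq.~(\ref{angles}) holds, then $|v_{s'}|\ge ce^{3\Lambda}$. Since $S_j\le S_{s'}$ for $j\ge s'$, Eq.~(\ref{vlow}) gives
\begin{equation}
\label{success}
e^{S_r}|v_r|\ge e^{S_{s'}}\big(ce^{3\Lambda}-ke^{\Lambda}\big)\ge e^{\ell-4\Lambda}\qquad(s'\le r\le t).
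\end{equation}

\emph{Repeated attempts.} By (c), choose favorable integer levels $\ell_i\in[\lfloor U\rfloor-3iB,\lfloor U\rfloor-(3i-1)B]$ for $1\le i\le J$. They satisfy $\ell_i-4\Lambda\ge U-D$. The steps of the walk are bounded and $B\ge\Lambda^2$, so
\[
s(\ell_1)-\nu\ge t-k,\qquad s(\ell_{i+1})-\nu\ge s(\ell_i-4\Lambda)+6\Lambda .
\]
Thus each attempt is decided by the generation at which the next one begins. All of them fail with probability at most $(1-2^{-\nu-1})^J\le e^{-\Lambda}$. One success gives Eq.~(\ref{success}), and hence Eq.~(\ref{cap}).
\end{proof}

The depth could still exceed $W$, because the folding of $f$ brings orbits with $x_r\simeq-y_r$ abruptly together. The leading Fourier coefficient controls all such events at once.

\begin{lemma}
\label{jensen}
Let $z\ge L^{-1/2}$. For a regular sequence with $W\le L$, the probability over $\theta$ that $u_t>W+m$ is at most $2D/m$.
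\end{lemma}

\begin{proof}
Equation~(\ref{lead}) gives $1/b_{r+1}\le(1/b_r+1)/(2a_r)$. By iteration and (e),
\[
1/b_t\le2\sum_{r<t}e^{S_r}\le2(k+1)e^W .
\]
The function $e^{i\theta_t}d_t$ is a polynomial in $e^{i\theta}$ with leading coefficient $-b_t/2$. By Jensen's formula, the mean of $\ln|d_t|$ over the circle is at least $\ln(b_t/2)$. Since $d_t$ is even in $\theta$, we obtain $\E_\theta u_t\le W+\ln[8(k+1)]$.

The variable $u_t-W+D$ is always at least $-L$. By Lemma~\ref{capture}, it is nonnegative outside a negligible set. Its positive part therefore has mean at most $2D$, and Markov's inequality applies.
\end{proof}

\subsection{Spreading over the bins}

We now obtain the lower bound on the entropy. Exchanging a coupled step with an adjacent uncoupled one leaves the linearized dynamics unchanged afterwards, but it alters the nonlinear terms. We show that different exchanges rarely lead to the same bin. The argument follows the transversality method developed for Bernoulli convolutions and solenoidal attractors \cite{PS,Tsujii}, with the phase $\theta$ of the field as the parameter.

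Put $\mu=L[1-\Psi(z)]$ and $\mathcal E=(1+z)L^{1/2+\eta}$. In the next lemma, entropies refer to the probability law at the fixed time $t$.

\begin{lemma}
\label{spread}
For $t\ge k$,
\begin{equation}
H\big(X_t\,\big|\,\theta,(\xi_r)_{r<t-k}\big)\ge\mu-C\mathcal E .
\end{equation}
\end{lemma}

\begin{proof}
If $z<L^{-1/2}$, then $\mu\le\sqrt L$ and there is nothing to prove. Otherwise, let $\mathcal A$ be the event that the switches are regular, $m\le W\le L$, $u_t\le W+m$, and Eqs.~(\ref{angles}) and (\ref{cap}) hold. By Eq.~(\ref{ruin}) and Lemmas~\ref{capture} and \ref{jensen},
\begin{equation}
\label{mass}
\E\big[1_{\mathcal A}(L-W)\big]\ge\mu-C-L\,(2\kappa m+2D/m)\ge\mu-C\mathcal E .
\end{equation}

\emph{Choice of the exchanges.} Form a sequence $\xi^\circ$ by putting every mixed pair contained in $[t-k,t)$ in the order $(0,1)$. Let $S^\circ$, $W^\circ$, and $s^\circ$ refer to this sequence. The two walks differ only in the middle of mixed pairs, so $|S_r-S_r^\circ|\le C$ and $|W-W^\circ|\le C$.

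Put $\sigma=s^\circ(W^\circ-2D)$. A mixed pair is \emph{active} if it lies in $[\sigma+L,\sigma+L\Lambda^2)\cap[t-k,t)$. Let $\mathcal G$ consist of $\xi^\circ$ and the original orders of the inactive mixed pairs. It determines $(\xi_r)_{r<t-k}$. Since the active pairs are selected by $\xi^\circ$ alone, their orders are independent fair bits given $\mathcal G$ and $\theta$.

We record three facts that hold on $\mathcal A$, where $U=W$. First, $S_r\le W-2D+C$ for $\sigma\le r\le t$. Hence $\sigma>s(W-D)\ge t-k$, and Eqs.~(\ref{angles}) and (\ref{cap}) give
\begin{equation}
\label{laminar}
|\tau_r/v_r|\le e^{\Lambda-D+C}\le e^{-D/2}\qquad(\sigma\le r\le t).
\end{equation}
Second, (a) gives
\begin{equation}
\label{window}
S_r\ge W-2D-C-\sqrt{2L\Lambda^3}>W-m
\end{equation}
for $\sigma\le r\le\min(t,\sigma+2L\Lambda^2)$. Since $S_t=0\le W-m$, this range ends before $t$. By (d), there are at least $2L$ active pairs.

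Third, Eqs.~(\ref{vrec}) and (\ref{laminar}) show that $e^{S_r}|v_r|$ changes by less than a factor of $2$ between the times $\sigma$ and $t$. Thus $|v_\sigma|\le2e^{u_t-S_\sigma}\le2e^{2m}$.

\emph{Dependence on the phase.} Let $\rho_r=-2^{-r}\partial v_r/\partial\theta$. On $\mathcal A$ we have $1/|d_\sigma|\le e^{2m+\Lambda}$, so the Lipschitz bounds give $|\rho_\sigma|\le e^{5m}$. Differentiation of Eq.~(\ref{vrec}) yields
\begin{equation}
\label{rho}
\rho_{r+1}=\frac1{4a_r}\left[\left(1-\frac{\tau_r^2}{(v_r+\tau_r)^2}\right)\rho_r
+\frac{v_r^2}{(v_r+\tau_r)^2}\,(1+\tau_r^2)\right].
\end{equation}
By Eq.~(\ref{laminar}), the coefficients of $\rho_r$ and of $1+\tau_r^2$ in the bracket are $1+O(e^{-D/2})$. Moreover, $1+\tau_r^2\le e^{2\Lambda}$, and (a) implies
\[
\Pi_{j,r}\equiv\prod_{i=j}^{r-1}\frac1{4a_i}=2^{-(r-j)}e^{S_j-S_r}\le e^{2\Lambda-(r-j)/2}.
\]
Iterating Eq.~(\ref{rho}) from the time $\sigma$, we obtain
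\begin{equation}
\label{slope}
\rho_r=\sum_{j=r-q}^{r-1}\Pi_{j,r}\,(1+\tau_j^2)+O(e^{-\Lambda})\qquad(\sigma+L\le r\le t).
\end{equation}
Indeed, the initial value contributes $O(e^{5m+2\Lambda-L/2})$. The terms with $j<r-q$ contribute $O(e^{4\Lambda-q/2})$. Replacing the two coefficients by $1$ costs $O(ke^{4\Lambda-D/2})$.

\emph{Comparison of two copies.} Given $\mathcal G$ and $\theta$, draw the active orders a second time, independently, and mark this copy by a tilde. Suppose that $\mathcal A$ and $\tilde{\mathcal A}$ both occur and that the sequences differ. Let $\{r-2,r-1\}$ be the last pair at which they do.

The sequences agree at the times $r-q,\ldots,r-3$, and they have the same product $a_{r-2}a_{r-1}$. Only the term $j=r-1$ of the sum in Eq.~(\ref{slope}) is affected. Since $\epsilon>1/2$,
\begin{equation}
\label{trans}
|\rho_r-\tilde\rho_r|\ge\frac{\epsilon}{4(1-\epsilon)}-O(e^{-\Lambda})\ge\frac18 .
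\end{equation}

For $j\ge r$ the switches agree, and Eq.~(\ref{vrec}) gives
\[
v_{j+1}-\tilde v_{j+1}=\frac{v_j-\tilde v_j}{2a_j}
\left[1-\frac{\tau_j^2}{(v_j+\tau_j)(\tilde v_j+\tau_j)}\right].
\]
By Eqs.~(\ref{laminar}) and (\ref{window}), $|v_t-\tilde v_t|\ge\frac12e^{W-m}|v_r-\tilde v_r|$. If $X_t=\tilde X_t$, then $|d_t-\tilde d_t|\le2/K$, and so $|v_t-\tilde v_t|\le e^{u_t+\tilde u_t-L}$. A common final bin therefore forces
\begin{equation}
\label{close}
|v_r-\tilde v_r|\le\delta\equiv Ce^{W^\circ+3m-L}.
\end{equation}

Now fix both sequences, which fixes $r$, and let $\theta$ vary. After clearing denominators, the equation $v_r-\tilde v_r=w$ is a trigonometric polynomial equation of degree at most $2^{r+1}$. Thus $v_r-\tilde v_r$ takes each value at most $2^{r+2}$ times, unless it is constant, in which case Eq.~(\ref{trans}) never holds. By a change of variables, the set of $\theta$ satisfying Eqs.~(\ref{trans}) and (\ref{close}) has length at most $2\delta\,2^{r+2}/2^{r-3}=64\delta$.

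When there are at least $2L$ active pairs, the two sequences coincide with probability at most $2^{-2L}$. Consequently,
\begin{equation}
\label{collision}
\Prob\big(\mathcal A,\tilde{\mathcal A},X_t=\tilde X_t\,\big|\,\mathcal G\big)
\le64\delta+2^{-2L}\le\beta\equiv e^{W^\circ+4m-L}.
\end{equation}

\emph{Entropy.} Let $Q(j)=\Prob(\mathcal A,X_t=j\,|\,\theta,\mathcal G)$. Equation~(\ref{collision}) says that $\E[1_{\mathcal A}Q(X_t)\,|\,\mathcal G]\le\beta$. Adding the indicator $1_{\mathcal A}$ to $X_t$ raises the entropy by at most $\ln2$. Using also $-\ln Q\ge-\ln\beta-Q/\beta$, we find
\[
H(X_t|\theta,\mathcal G)\ge-\E\big[1_{\mathcal A}\ln Q(X_t)\big]-\ln2
\ge\E\big[1_{\mathcal A}(L-W^\circ-4m)\big]-2 .
\]
By Eq.~(\ref{mass}), this is at least $\mu-C\mathcal E$. Replacing $\mathcal G$ by $(\xi_r)_{r<t-k}$ cannot decrease the conditional entropy.
\end{proof}

\subsection{Information measures along an orbit}

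It remains to pass from a fixed time to the histogram of one record.

For the upper bound, both $H(X|Y)$ and $H(Y|X)$ are at most $H(X-Y)$. We apply Gibbs' inequality with weights proportional to $1/(1+|j|)$ for $|j|<K$. Since $|X_t-Y_t|\le e^{L-u_t}+1$, this gives
\begin{equation}
\label{gibbs}
H(X-Y)\le\frac1n\sum_{t<n}(L-u_t)_++\ln(CL).
\end{equation}
Write $U_t$ for the variable $U$ at observation time $t$. By Lemma~\ref{capture}, $(L-u_t)_+\le L-U_t+D$ outside a negligible event, and $(L-u_t)_+\le L$ always. The time average of $U_t$ tends to $\E U$ by the ergodic theorem. Equation~(\ref{EU}) then yields
\begin{equation}
\label{upper}
\big\langle[H(X-Y)-\mu]_+\big\rangle\le C\sqrt L .
\end{equation}

For the lower bound, let $P_t$ be the law of $(X_t,Y_t)$ given $\theta$ and $(\xi_r)_{r<t-k}$. The variables $1_{\{X_t=i,Y_t=j\}}-P_t(i,j)$ are bounded and centered, and they are uncorrelated at time lags larger than $k$. Hence the difference between the histogram of $(X,Y)$ and $n^{-1}\sum_{t<n}P_t$ tends to zero in probability. Conditional entropy is a continuous concave function of the joint law, and $Y_t$ is deterministic under $P_t$. Lemma~\ref{spread} therefore gives
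\begin{equation}
\label{lower}
\liminf_{n\to\infty}\E H(X|Y)\ge\mu-C\mathcal E .
\end{equation}

Since $H(Y)\ge L-C\ge H(X)-C$, we have $H(Y|X)\ge H(X|Y)-C$. Thus both conditional entropies obey the bounds (\ref{upper}) and (\ref{lower}). The identity $|w|=2w_+-w$ gives
\begin{equation}
\label{both}
\big\langle|H(X|Y)-\mu|\big\rangle+\big\langle|H(Y|X)-\mu|\big\rangle\le C\mathcal E .
\end{equation}
Together with Eq.~(\ref{TH}), this proves the estimate for $T$.

Equation~(\ref{both}) also shows that $H(X)=H(Y)+H(X|Y)-H(Y|X)$ is within $C\mathcal E$ of $L$ in mean absolute value. Likewise, $MH(X)=H(Y)-H(Y|X)$ is within $C\mathcal E$ of $L\Psi(z)$. Since $0\le M\le1$, we conclude that $\langle|M-\Psi(z)|\rangle\le C\mathcal E/L$. This completes the proof of the theorem. \qed

\section{Heterogeneous and autonomous fields}

Suppose that the external field acts on $pN$ maps chosen uniformly and independently at each time. The switches of any one map are then independent in time and equal $1$ with probability $p$. Hence the theorem and both corollaries hold without change, for every such $N$. They also hold when $M$ and $T$ are averaged over several maps, as in Ref.~\cite{Paredes}.

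In this system the scaling function also describes the spatial disorder. Let $\mathcal H_t$ be the entropy of the histogram of the $N$ states at a single time $t\ge k$. As $N\to\infty$, the switching histories of any two maps up to time $t$ become independent. The histogram therefore approaches the average over $i$ of the laws of $X_t^i$ given $\theta$. Concavity and Lemma~\ref{spread} bound $\E\mathcal H_t$ from below. Since $Y_t$ is common to all the maps, Eq.~(\ref{gibbs}) bounds $\mathcal H_t$ from above, with an average over maps in place of the time average. Thus
\begin{equation}
\limsup_{N\to\infty}\big|\E\mathcal H_t-L[1-\Psi(z)]\big|\le C\mathcal E .
\end{equation}
In the critical region, the information transfer is therefore asymptotically $p$ times the mean entropy of a snapshot of the population.

For an autonomous field, homogeneous or heterogeneous, Lemma~\ref{transfer} gives $\langle T\rangle\le pL+C$ at every coupling and for every $N$. By Corollary~\ref{peak}, a driven system attains this bound to leading order. The ratio of the autonomous maximum to the driven one is therefore at most $1+O(L^{-1/4+\eta})$. This establishes, to leading order and as a nonstrict inequality, the ordering observed numerically in Ref.~\cite{Paredes}.

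\section{Conclusions}

We have obtained the critical behavior of the normalized mutual information and the information transfer for logistic maps subject to an intermittent external field. In summary, (i) both measures depend asymptotically on the single variable $z=\kappa\ln K$, through $M\simeq\Psi(z)$ and $T/(p\ln K)\simeq1-\Psi(z)$, for homogeneous and heterogeneous driving; (ii) the maximum of $T$ has height $p\ln K$ to leading order and lies outside the critical region; and (iii) the extrapolation (\ref{est}) locates the threshold with an error much smaller than the width of that region.

The results are asymptotic in $\ln K$, and we have not estimated the constants. They do not fix the position of the maximum at a moderate resolution such as $K=100$. The proof requires $p<1$ and a field whose statistics are independent of the maps. Whether the same scaling function governs autonomous systems, and what replaces it at the onset of generalized synchronization, remain open questions.

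\begin{thebibliography}{99}
\bibitem{Pecora} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{64}, 821 (1990).
\bibitem{Pikovsky} A. Pikovsky, M. Rosenblum, and J. Kurths, \textit{Synchronization: A Universal Concept in Nonlinear Sciences} (Cambridge University Press, Cambridge, 2001).
\bibitem{We} O. Alvarez-Llamoza and M. G. Cosenza, Phys. Rev. E \textbf{78}, 046216 (2008).
\bibitem{Golovneva} O. Golovneva, R. Jeter, I. Belykh, and M. Porfiri, Physica D \textbf{340}, 1 (2017).
\bibitem{Schreiber} T. Schreiber, Phys. Rev. Lett. \textbf{85}, 461 (2000).
\bibitem{Palus} M. Palu\v{s}, V. Kom\'arek, Z. Hrn\v{c}\'i\v{r}, and K. \v{S}t\v{e}rbov\'a, Phys. Rev. E \textbf{63}, 046211 (2001).
\bibitem{Sun} J. Sun and E. M. Bollt, Physica D \textbf{267}, 49 (2014).
\bibitem{Paredes} G. Paredes, O. Alvarez-Llamoza, and M. G. Cosenza, Phys. Rev. E \textbf{88}, 042920 (2013).
\bibitem{Escalona} M. Escalona-Mor\'an, G. Paredes, and M. G. Cosenza, arXiv:1010.4810.
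\bibitem{Bian} Z. Bian and E. M. Bollt, arXiv:2503.20035.
\bibitem{Oscillators} \textit{Synchronization of thermodynamically consistent stochastic phase oscillators}, arXiv:2512.09718.
\bibitem{Barnett} L. Barnett, J. T. Lizier, M. Harr\'e, A. K. Seth, and T. Bossomaier, Phys. Rev. Lett. \textbf{111}, 177203 (2013).
\bibitem{Fujisaka} H. Fujisaka and T. Yamada, Prog. Theor. Phys. \textbf{74}, 918 (1985).
\bibitem{PG} A. S. Pikovsky and P. Grassberger, J. Phys. A \textbf{24}, 4587 (1991).
\bibitem{Heagy} J. F. Heagy, N. Platt, and S. M. Hammel, Phys. Rev. E \textbf{49}, 1140 (1994).
\bibitem{HR} A. J. Homburg and V. Rabodonandrianandraina, arXiv:1803.02091.
\bibitem{HK} A. J. Homburg and C. Kalle, arXiv:2207.09987.
\bibitem{GHL} V. P. H. Goverse, A. J. Homburg, and J. S. W. Lamb, arXiv:2503.08244.
\bibitem{BE} P. Borwein and T. Erd\'elyi, \textit{Polynomials and Polynomial Inequalities} (Springer, New York, 1995), Sec.~5.1.
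\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{PS} Y. Peres and B. Solomyak, Math. Res. Lett. \textbf{3}, 231 (1996).
\bibitem{Tsujii} M. Tsujii, Nonlinearity \textbf{14}, 1011 (2001).
\end{thebibliography}

\end{document}
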